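\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Thm}[Th]{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Fact}[Th]{Fact}
\newtheorem*{Def}{Definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Qs}{Questions}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ch}{char}

\title[Definable henselian valuations: exact criteria]
{Necessary and sufficient conditions for the existence of definable henselian valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the henselian fields $K$ that admit a non-trivial henselian
valuation definable in the language of rings, both with and without parameters,
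assuming only that the residue field $Kv_K$ of the canonical henselian valuation
is perfect. All characteristics are allowed, and $K$ may be imperfect.
The answer is simplest if $Kv_K$ has characteristic $0$ or, more generally, if
$v_K$ is tame of equal characteristic: unless it is separably closed, $K$ then
admits a non-trivial $\emptyset$-definable henselian valuation if and only if it
is not elementarily equivalent to $Kv_K$. Our condition for definability with
parameters remains sufficient when $Kv_K$ is imperfect, and we show by an example
that it is then no longer necessary.
\end{abstract}

\maketitle

\section{Introduction}

A henselian valuation usually leaves traces in the first-order theory of the
field that carries it. In $\Q_p$ or $\mathbb{C}((t))$ the valuation ring is even
cut out by a parameter-free formula in the language of rings, so every
elementarily equivalent field inherits a henselian valuation.
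There are exceptions. Separably closed and real closed fields define no
non-trivial valuation. Prestel and Ziegler \cite{PZ78} constructed further fields
that are \emph{$t$-henselian}, i.e.\ elementarily equivalent to a henselian field,
without being henselian themselves. Which henselian fields, then, admit a
non-trivial $\emptyset$-definable henselian valuation?

Jahnke and Koenigsmann \cite[Theorems 3.6, 3.10 and 3.15]{JK15a} found sufficient
conditions on the residue field and on the absolute Galois group.
Later work is phrased in terms of the canonical henselian valuation $v_K$.
Fehm and Jahnke \cite[Proposition 5.5]{FJ15} showed that it suffices for $Kv_K$
not to be $t$-henselian. Conditions on the value group were added in
\cite[Theorem A]{JK17}, where it is also shown that the resulting list is not a
characterization. Anscombe and Jahnke \cite{AJ18} studied fields of characteristic
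$0$. If $\ch Kv_K=0$, they proved that a parameter-free definition exists exactly
when $K$ is \emph{elementarily henselian}, meaning that every $L\equiv K$ is
henselian. In mixed characteristic they proved that parameters make no difference.
For definitions with parameters, a characterization in residue characteristic $0$
is given in \cite[Corollary 6.1]{JK17}. Ketelsen, Ramello and Szewczyk
\cite{KRS24} discovered that independent defect produces definable valuations.
They used this to extend the characterization to positive residue characteristic
$p$, provided that $K$ is perfect and, in mixed characteristic, that Frobenius is
surjective on $\cO_{v_K}/p$. For perfectoid fields, see \cite{AHJKN26}.

We prove three criteria. In all of them $K$ is henselian and not separably closed.
The first (Theorem \ref{residue}) applies whenever $\ch Kv_K=0$, and also when
$v_K$ is tame of equal characteristic $p$. It reads
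\[
K\text{ admits a non-trivial $\emptyset$-definable henselian valuation}
\iff K\not\equiv Kv_K .
\]
As $K\equiv Kv_K((v_KK))$ in this situation, the right-hand side is a condition on
residue field and value group alone. The equivalence $K\equiv Kv_K$ was obtained
in \cite[proof of Lemma 3.2]{AJ18}, in residue characteristic $0$, under the
stronger assumption that not even parameters yield a definition. That assumption
forces the value group to be divisible.

The second criterion (Theorem \ref{param}) concerns definitions with parameters.
We call $K$ \emph{plain} if $Kv_K$ is $t$-henselian but not separably closed,
$v_K$ is separably defectless with divisible value group, and all henselian
valuations on fields elementarily equivalent to $Kv_K$ are defectless with
divisible value group. We show that every $K$ which is not plain admits a
non-trivial definable henselian valuation, and that the converse holds if $Kv_K$
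is perfect. Thus both hypotheses of \cite{KRS24} disappear from one direction, and
only the perfectness of the residue field is kept in the other.

The third criterion (Theorem \ref{noparam}) says exactly when the parameters can be
removed: this is possible if and only if $K$ is elementarily henselian.
If $Kv_K$ is perfect, it follows that a parameter-free definition exists if and
only if $K$ is elementarily henselian (in equal characteristic) or not plain
(in mixed characteristic). For fields with small absolute Galois group we obtain a
classification with no further hypothesis (Corollary \ref{small}).

One would like plainness to characterize the absence of definable henselian
valuations for all residue fields. This is false: Theorem \ref{counter} gives a
plain field on which $v_K$ is $\emptyset$-definable. We do not know a replacement.
Plain fields with imperfect $Kv_K$ are the one case that this paper leaves
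unclassified.

Section 2 collects the tools. Its main point is that, in the absence of a
parameter-free definition, $\cO_{v_K}$ is the union of a chain of
$\emptyset$-definable valuation rings. Section 3 contains the criteria and the
example.

\section{Henselian and $n$-henselian valuations}

\subsection{The canonical henselian valuation}
We write $\cO_v$, $\fm_v$, $Kv$ and $vK$ for the ring, maximal ideal, residue field
and value group of a valuation $v$ on $K$, and we identify $v$ with $\cO_v$.
Every valuation counts as a coarsening of itself. A field is \emph{henselian} if it
has a non-trivial henselian valuation. Definability refers to the language of rings
and allows parameters. A \emph{$\emptyset$-definable family} consists of the sets
defined by one formula as the parameters range over a $\emptyset$-definable set.
An object that is $\emptyset$-definable in $K$ keeps its name in every $L\equiv K$.

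If some henselian valuation on $K$ has separably closed residue field, then $v_K$
is the coarsest such valuation. Otherwise the henselian valuations on $K$ form a
chain and $v_K$ is the finest one \cite[\S4.4]{EP05}. Hence $Kv_K$ is separably
closed or non-henselian.

Real closed fields will always be easy to handle separately. They define no
non-trivial valuation and are not elementarily henselian, and their henselian
valuations have real closed residue field and divisible value group
\cite[\S4.3]{EP05}.

\begin{Fact}[{\cite[Theorem 3.10]{JK15a}}]\label{sepres}
If $K$ is not separably closed and has a henselian valuation with separably closed
residue field, then $K$ admits a non-trivial $\emptyset$-definable henselian
valuation.
\end{Fact}

The next observation is taken from the introduction of \cite{JK17}.

\begin{Lem}\label{start}
Let $K$ be henselian and neither separably nor real closed. Then $K$ has a
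non-trivial definable valuation that is comparable with $v_K$.
\end{Lem}
\begin{proof}
The absolute Galois group of $K(\sqrt{-1})$ has a non-trivial Sylow $q$-subgroup for
some prime $q$. A large enough finite subextension $F$ of its fixed field has a
Galois extension of degree $q$, and contains a primitive $q$th root of unity if
$\ch K\neq q$. By the Main Theorem of \cite{JK15b}, the canonical $q$-henselian
valuation of such a field $F$ is $\emptyset$-definable. It is non-trivial and
comparable with the prolongation of $v_K$, because that prolongation is non-trivial
and $q$-henselian. As $F$ is interpretable in $K$, its restriction to $K$ is as
required.
\end{proof}

\subsection{$n$-henselianity}
We use a variant of a notion from \cite[\S6]{FJ15}.

\begin{Def}
A valuation $v$ is \emph{$n$-henselian} if, for all $f\in\cO_v[X]$ of degree at most
$n$ and all $a\in\cO_v$ with $f(a)\in\fm_v$ and $f'(a)\notin\fm_v$, the polynomial
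$f$ has a zero in $a+\fm_v$.
\end{Def}

For such $f$ and $a$, put $e=f(a)/f'(a)$. If $e\neq0$, then
\begin{equation}\label{normal}
f(a+eX)/f(a)=1+X+b_2X^2+\dots+b_nX^n\quad\text{with } b_i\in e\cO_v .
\end{equation}
So $v$ is $n$-henselian if and only if every polynomial $1+X+b_2X^2+\dots+b_nX^n$
with $b_i\in\fm_v$ has a zero in $\cO_v$. Such a zero lies in $-1+\fm_v$.
It follows that $n$-henselianity passes to coarsenings, and to the valuations
induced on their residue fields. A valuation is henselian if and only if it is
$n$-henselian for all $n$.

\begin{Lem}\label{finest}
Every valuation $w$ has a finest $n$-henselian coarsening $w_n$. Its maximal ideal is
\[
P_n=\{x\in\fm_w\mid \forall a_2,\dots,a_n\in\cO_w\;\exists z\in\cO_w\colon
1+z+x(a_2z^2+\dots+a_nz^n)=0\}.
\]
In particular, $w_n$ is uniformly definable from $w$, and $\bigcup_n\cO_{w_n}$ is the
ring of the finest henselian coarsening of $w$.
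\end{Lem}
\begin{proof}
If $v$ is an $n$-henselian coarsening of $w$, then $\fm_v\subseteq P_n$, since
$-1+\fm_v\subseteq\cO_w$.

Conversely, let $0\neq x\in P_n$, and let $v$ be the coarsening of $w$ whose maximal
ideal is the radical of $x\cO_w$. We check that $v$ is $n$-henselian.
Take $f$, $a$ and $e$ as above. Replacing $a$ by $a-e$ preserves its residue and at
least doubles $v(f(a))$. Every element of $\fm_v$ has a power in $x^2\cO_v$, so after
finitely many steps $e\cO_v\subseteq x^2\cO_v\subseteq x\fm_v\subseteq x\cO_w$.
Now \eqref{normal} and $x\in P_n$ give the required zero of $f$.

Thus $P_n$ is the union of the maximal ideals of the $n$-henselian coarsenings of
$w$. These ideals form a chain, so $P_n$ is a prime ideal of $\cO_w$. The
corresponding coarsening is $n$-henselian because every finite subset of $P_n$ lies
in one member of the chain.
\end{proof}

\begin{Lem}\label{compare}
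Let $v$ and $w$ be valuations on $K$. Suppose that $w$ is $n$-henselian and that some
monic polynomial of degree $n\geq1$ over $Kv$ has no zero in $Kv$.
Then $v$ and $w$ are comparable.
\end{Lem}
\begin{proof}
Otherwise $\cO_v\cap\cO_w\to Kv\times Kw$ is surjective \cite[Theorem 3.2.7]{EP05}.
Choose a monic $g$ of degree $n$ over $\cO_v\cap\cO_w$ that reduces to the given
polynomial over $Kv$ and to $X^{n-1}(X-1)$ over $Kw$. Then $g$ has a zero in $K$.
This zero lies in $\cO_v$, and its residue contradicts the hypothesis.
\end{proof}

\subsection{Defect and tame fields}
Let $(K,v)$ be henselian, let $p$ be the characteristic exponent of $Kv$, and let
$E/K$ be finite. Then $[E:K]=d\cdot(vE:vK)[Ev:Kv]$, where the \emph{defect} $d$ is a
power of $p$ and is multiplicative in towers. The valuation $v$ is
\emph{(separably) defectless} if $d=1$ for all finite (separable) $E/K$. Both are
elementary properties of henselian valued fields.

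We call $v$ \emph{tame} if it is defectless, $vK$ is $p$-divisible and $Kv$ is
perfect. Tame fields are perfect. We call $v$ \emph{separably tame} if it is
non-trivial and separably defectless, $vK$ is $p$-divisible and $Kv$ is perfect.
See \cite[\S3]{Kuh16} for these notions. In residue characteristic $0$, every
henselian valuation is tame.

\begin{Fact}\label{AKE}
Let $(K,v)$ and $(L,w)$ be separably tame of equal characteristic, with $Kv\equiv Lw$
and $vK\equiv wL$. In characteristic $p>0$, assume that $[K:K^p]$ and $[L:L^p]$ are
equal or both infinite. Then $(K,v)\equiv(L,w)$.
\end{Fact}

This is due to Ax, Kochen and Ershov in characteristic $0$, to Kuhlmann \cite{Kuh16}
for perfect fields, to Kuhlmann and Pal \cite[Theorem 1.2]{KP16} for finite
$[K:K^p]$, and to Anscombe \cite[Theorem 1.5]{Ans25} in general.

\begin{Lem}\label{compose}
Let $v$ be henselian on $K$, let $w$ be a non-trivial coarsening of $v$, and let
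$\bar v$ be the induced valuation on $Kw$. Then $v$ is separably defectless if and
only if $w$ is separably defectless and $\bar v$ is defectless.
\end{Lem}
\begin{proof}
For $E/K$ finite we have
\begin{align*}
(vE:vK)[Ev:Kv]&=(wE:wK)\,(\bar v(Ew):\bar v(Kw))\,[Ev:Kv]\\
&\leq(wE:wK)[Ew:Kw]\leq[E:K].
\end{align*}
So $E/K$ is defectless for $v$ if and only if it is defectless for $w$ and $Ew/Kw$
is defectless for $\bar v$. It remains to note that every finite extension of $Kw$
is of the form $Ew$ with $E/K$ finite and separable. To see this, lift the minimal
polynomials of a chain of generators one at a time, and add $\varepsilon X$ with
$0\neq\varepsilon\in\fm_w$ to any lift whose derivative vanishes.
\end{proof}

For finite separable extensions $K\subseteq E\subsetneq E(\alpha)$, put
\[
X_{E,\alpha}=\{N_{E(\alpha)/K}(\alpha-c)\mid c\in E\}\subseteq K^\times .
\]
Finite extensions and their subfields are coded by tuples from $K$. Hence the sets
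$X_{E,\alpha}$ with $[E(\alpha):K]$ bounded form a $\emptyset$-definable family.

\begin{Lem}\label{distance}
Let $v$ be henselian on $K$. Every set $v(X_{E,\alpha})$ is bounded above in $vK$, and
$v$ is separably defectless if and only if all these sets have a maximum.
\end{Lem}
\begin{proof}
By henselianity, $v(X_{E,\alpha})=[E(\alpha):K]\cdot v(\alpha-E)$.
If $\alpha'\neq\alpha$ is conjugate to $\alpha$ over $E$, then
$v(\alpha-c)=v(\alpha'-c)\leq v(\alpha-\alpha')$ for all $c\in E$. This gives the
bound.

If $v$ is separably defectless, then $E(\alpha)/E$ is defectless. So it has a basis
$b_1=1,b_2,\dots,b_r$ with $v(\sum c_ib_i)=\min v(c_ib_i)$ for all $c_i\in E$.
The value $v(\alpha-c)$ is then maximal when $c$ is the first coordinate of $\alpha$.

If $v$ is not separably defectless, some finite Galois extension $M/K$ has defect.
The fixed field of a Sylow $p$-subgroup is defectless over $K$, and $M$ is reached
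from it by a tower of extensions of degree $p$. One of these, say $E(\alpha)/E$, has
defect $p$ and is therefore immediate. For each $c\in E$ there is then $c'\in E$ with
$v(\alpha-c-c')>v(\alpha-c)$.
\end{proof}

\subsection{Approximating the canonical henselian valuation}
We now analyse the fields for which no parameter-free definition exists.
We say that $K$ satisfies $(*)$ if
\begin{quote}
$K$ is $t$-henselian, is neither separably nor real closed, and admits no
non-trivial $\emptyset$-definable henselian valuation.
\end{quote}
This depends only on the theory of $K$.

\begin{Prop}\label{chain}
If $K$ satisfies $(*)$, there is a non-trivial $\emptyset$-definable valuation $u$
such that the following hold in every $L\equiv K$.
\begin{enumerate}
\item Every henselian valuation on $L$ is a coarsening of $u$, and its residue field
is not separably closed.
\item The valuations $u_n$ of Lemma \ref{finest} are $\emptyset$-definable,
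non-trivial and non-henselian, and $\cO_{v_L}=\bigcup_n\cO_{u_n}$.
\end{enumerate}
\end{Prop}
\begin{proof}
We may assume that $K$ is henselian and $\aleph_1$-saturated. Let $w$ be a valuation
as in Lemma \ref{start}. Its finest henselian coarsening $v$ is non-trivial, and $Kv$
is not separably closed by Fact \ref{sepres}. So there is a monic non-constant
$f\in\cO_v[X]$ with $f(K)\cap\fm_v=\emptyset$.
We have $\fm_v=\bigcap_n\fm_{w_n}$. By saturation, there is a multiple $n$ of
$\deg f$ such that $f\in\cO_{w_n}[X]$ and $f(K)\cap\fm_{w_n}=\emptyset$.
Thus $w_n$ has three first-order properties: it is non-trivial, it is $n$-henselian,
and some monic polynomial of degree $n$ has no zero in its residue field.

Let $\varphi(x,b)$ define $\cO_{w_n}$. Let $\cC$ be the family of all valuation rings
that are defined by an instance of $\varphi$ and have these three properties. In any
$L\equiv K$ this family is non-empty. By Lemma \ref{compare}, its members are
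comparable with each other and with all henselian valuations on $L$.
Their intersection is therefore a non-trivial $\emptyset$-definable valuation ring
$\cO_u$ that is comparable with all henselian valuations on $L$. By $(*)$, $u$ is not
henselian, so it coarsens none of them. Together with Fact \ref{sepres}, this
proves (1).

By (1), $v_L$ is the finest henselian coarsening of $u$, so Lemma \ref{finest} gives
the formula for $\cO_{v_L}$. Each $u_n$ is non-trivial because it refines $v_K$, and it
is non-henselian by $(*)$.
\end{proof}

Whenever $(*)$ holds, $u$ and $u_n$ will denote these valuations. Recall that the
coarsenings of $u$ form a chain.

\begin{Lem}\label{cofinal}
Assume $(*)$, and let $\cC$ be a $\emptyset$-definable family of non-trivial
coarsenings of $u$. Suppose that $\cC$ has a henselian member in some $L\equiv K$.
Then, in every $L'\equiv K$, the union of the rings in $\cC$ is $L'$. In particular,
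every non-trivial henselian valuation on $L'$ has a proper coarsening in $\cC$.
\end{Lem}
\begin{proof}
The union is a $\emptyset$-definable valuation ring. It is henselian in $L$, so it is
trivial by $(*)$.
\end{proof}

The idea of omitting types in this context comes from \cite[\S3]{AJ18}.

\begin{Lem}\label{omit}
Assume $(*)$. Then $K$ is elementarily henselian if and only if
$\fm_{v_K}\setminus\{0\}$ contains a non-empty $\emptyset$-definable set.
\end{Lem}
\begin{proof}
In every $L\equiv K$, the partial type
$\Sigma(x)=\{x\neq0\}\cup\{x\in\fm_{u_n}\mid n\geq1\}$ defines
$\fm_{v_L}\setminus\{0\}$. So $L$ is henselian if and only if it realizes $\Sigma$.
By the Omitting Types Theorem, all $L\equiv K$ realize $\Sigma$ if and only if some
formula that is satisfiable in $K$ implies all formulas of $\Sigma$ in $K$.
\end{proof}

\section{Main results}

\subsection{Conditions on the defect and the value group}
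Assume $(*)$. For an $\cO_u$-submodule $I$ of $K$, put
\[
\cO(I)=\{r\in K\mid rI\subseteq I\}.
\]
This is the invariance valuation ring of $I$ (cf.\ \cite{Kuh25}). It contains
$\cO_u$, and it contains $\cO_v$ exactly when $I$ is an $\cO_v$-module. It is
non-trivial if $0\neq I\neq K$. For a non-empty set $X\subseteq K^\times$ we put
\[
I_X=\{z\in K\mid u(z)>u(x)\text{ for all }x\in X\}.
\]
The ring $\cO(I_X)$ is uniformly definable from $X$.

\begin{Lem}\label{invariance}
Assume $(*)$. Let $v$ be henselian on $K$, and let $X\subseteq K^\times$ be non-empty.
\begin{enumerate}
\item If $v(X)$ is bounded above and has no maximum, then $\cO(I_X)$ is a non-trivial
coarsening of $v$.
\item If $\cO(I_X)$ is a proper coarsening of $v$, then $v(X)$ has no maximum.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) If $v(z)>v(X)$, then $z\in I_X$. Conversely, if $z\in I_X$, then $v(z)\geq v(x)$
for all $x\in X$, and these inequalities are strict because there is no maximum.
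So $I_X=\{z\mid v(z)>v(X)\}$, which is an $\cO_v$-module different from $0$ and $K$.

(2) Take $r\in\cO(I_X)$ with $v(r)<0$. If $x\in X$ had maximal value, then $x/r\in I_X$
and hence $x\in I_X$, which is absurd.
\end{proof}

The next proposition says that, under $(*)$, defect and non-divisibility occur either
for all non-trivial henselian valuations or for none. Definable coarsenings were known
to exist for non-divisible value groups \cite[\S4]{JK17} and for independent defect
\cite[\S4]{KRS24}.

\begin{Prop}\label{allornothing}
Assume $(*)$. Let $P$ be either of the properties `separably defectless' and `has
divisible value group'. Suppose that $P$ fails for some henselian valuation $v$ on some
$L\equiv K$. Then every non-trivial henselian valuation $v'$ on every $L'\equiv K$
fails to have $P$, and has a non-trivial definable coarsening.
\end{Prop}
\begin{proof}
Suppose first that $v$ is not separably defectless. By Lemma \ref{distance}, some set
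$v(X_{E,\alpha})$ is bounded above and has no maximum. Let $N=[E(\alpha):L]$.
Let $\cC$ be the family of the non-trivial rings $\cO(I_X)$, where $X$ ranges over the
sets $X_{E,\alpha}$ coming from extensions of degree $N$. By
Lemma \ref{invariance}(1), $\cC$ has a henselian member in $L$. By
Lemma \ref{cofinal}, some member $\cO(I_X)$ in $L'$ is a proper coarsening of $v'$.
Then $v'(X)$ has no maximum by Lemma \ref{invariance}(2), so $v'$ is not separably
defectless.

Now suppose that $vL$ is not $q$-divisible. For $c\neq0$ let
$J_c=\{z\mid u(z^q)>u(c)\}$, and let $\cC$ be the family of the rings $\cO(J_c)$, all
of which are non-trivial. If $v(c)\notin q\cdot vL$, then $J_c=\{z\mid qv(z)>v(c)\}$ is
an $\cO_v$-module. So $\cC$ has a henselian member in $L$, and some $\cO(J_c)$ in $L'$
is a proper coarsening of $v'$. Choose $r\in\cO(J_c)$ with $v'(r)<0$.
If $v'(c)=qv'(x)$ for some $x\in L'$, then $x/r\in J_c$ but
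$r^2(x/r)\notin J_c$, a contradiction. Hence $v'L'$ is not $q$-divisible.
\end{proof}

\begin{Def}
A henselian field $K$, with $k=Kv_K$, is \emph{plain} if
\begin{enumerate}
\item[(P1)] $k$ is $t$-henselian and not separably closed,
\item[(P2)] $v_K$ is separably defectless and has divisible value group, and
\item[(P3)] every henselian valuation on every field $k'\equiv k$ is defectless and has
divisible value group.
\end{enumerate}
\end{Def}

Henselian real closed fields are plain. For perfect $K$, these conditions amount to
the ones in \cite{KRS24}.

\begin{Prop}\label{dichotomy}
Let $K$ be henselian and satisfy $(*)$. If some non-trivial henselian valuation on some
$L\equiv K$ is separably defectless with divisible value group, then $K$ is plain.
Otherwise $v_K$ has a non-trivial definable coarsening.
\end{Prop}
\begin{proof}
The last sentence is Proposition \ref{allornothing} applied to $v_K$.
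In the first case, the same proposition shows that all henselian valuations on all
$L\equiv K$ are separably defectless with divisible value group. In particular (P2)
holds.

By Proposition \ref{chain}, $k=Kv_K$ is not separably closed, and each $u_n$ induces a
non-trivial $n$-henselian valuation $\bar u_n$ on $k$. A non-principal ultraproduct of
the $(k,\bar u_n)$ is non-trivially valued and henselian. This proves (P1).

Let $w$ be henselian on $k'\equiv k$. By the Keisler--Shelah Theorem there are
isomorphic ultrapowers $k^\cU\cong k'^{\,\cU}$. Composing $v_K^\cU$ with $w^\cU$ gives
a henselian valuation on $K^\cU$, which is separably defectless with divisible value
group. So $w^\cU$ is defectless by Lemma \ref{compose}. Its value group is a convex
subgroup of a divisible group, hence divisible. The same then holds for $w$, which
proves (P3).
\end{proof}

We turn to the converse.

\begin{Prop}\label{necessary}
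Let $K$ be plain, and let $k=Kv_K$ be perfect. Then $K$ admits no non-trivial definable
henselian valuation. If moreover $\ch K=\ch k$, then $\fm_{v_K}\setminus\{0\}$ contains
no non-empty $\emptyset$-definable set.
\end{Prop}
\begin{proof}
In mixed characteristic $v_K$ is defectless, and the assertion follows from the theorem
in \cite[\S3.1]{KRS24}. That theorem says: if $Kv_K$ is perfect of positive
characteristic and $K$ has a non-trivial definable henselian valuation, then $Kv_K$ is
separably closed or not $t$-henselian, or else $v_K$ or the canonical henselian
valuation of an elementary extension of $Kv_K$ has defect or a non-divisible value
group. So assume that $\ch K=\ch k$, and write $v=v_K$.

\emph{Claim 1:} If $(F,w)$ is tame of equal characteristic, $wF$ is divisible and
$Fw\equiv k$, then $F\equiv k$.

\emph{Proof of Claim 1:} We may assume that $w$ is non-trivial. By (P1), some
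$k'\equiv k$ has a non-trivial henselian valuation $w'$. After passing to a saturated
extension and coarsening, we may assume that $w'$ is trivial on the prime field.
By (P3) and the perfectness of $k'$, the valuation $w'$ is tame with divisible value
group. Taking ultrapowers, we may assume that $Fw=k'$. By Lemma \ref{compose}, the
composition of $w$ and $w'$ is separably tame on the perfect field $F$. Its value group
is divisible and its residue field is $k'w'$. Fact \ref{AKE} gives $F\equiv k'$.

\emph{Claim 2:} If $(L,v')\equiv(K,v)$ and $w$ is a non-trivial coarsening of $v'$,
then $(L,w)\equiv(K,v)$.

\emph{Proof of Claim 2:} By Lemma \ref{compose}, $w$ is separably defectless, and the
valuation induced by $v'$ on $Lw$ is tame with divisible value group. So $Lw\equiv k$
by Claim 1. Now $(L,w)$ and $(K,v)$ are separably tame, with non-trivial divisible
value groups and elementarily equivalent residue fields. Since $L\equiv K$,
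Fact \ref{AKE} applies.

Let $(L,v')$ be an $\aleph_1$-saturated elementary extension of $(K,v)$. For
$t\in\fm_{v'}\setminus\{0\}$, the valuation ring $\cO_{v'}[1/t]$ is the union of the
strictly increasing chain $(t^{-n}\cO_{v'})_n$. By saturation it is not definable, and
in particular it is non-trivial. By Claim 2, $(L,\cO_{v'}[1/t])\equiv(K,v)$.

Suppose that $\varphi(x,b)$ defines a non-trivial henselian valuation $w$ on $K$.
By (P1), $w$ is a coarsening of $v$, so $(K,w)\equiv(K,v)$ by Claim 2. The statement
that some instance of $\varphi$ defines the valuation ring is a sentence in the
language of valued fields. It holds in $(K,w)$, hence in $(L,\cO_{v'}[1/t])$, a
contradiction.

Finally, suppose that $X\subseteq\fm_v\setminus\{0\}$ is non-empty and
$\emptyset$-definable, and choose $t\in X(L)$. Then $X(L)$ lies in the maximal ideal of
$\cO_{v'}[1/t]$, although $t$ is a unit of this ring.
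\end{proof}

\begin{Thm}\label{param}
Let $K$ be henselian and not separably closed.
\begin{enumerate}
\item If $K$ is not plain, then it admits a non-trivial definable henselian valuation.
\item If $Kv_K$ is perfect, the converse holds as well.
\end{enumerate}
\end{Thm}
\begin{proof}
If $K$ has no such valuation, then it is real closed or satisfies $(*)$. In both cases
it is plain, in the second by Proposition \ref{dichotomy}. Part (2) is
Proposition \ref{necessary}.
\end{proof}

\subsection{Removing the parameters}
For fields of characteristic $0$, the following theorem is contained in
\cite[Theorem 1.1]{AJ18}. Part (2) answers \cite[Question 5.6]{JK17} for fields of
characteristic $p$ with perfect $Kv_K$.

\begin{Thm}\label{noparam}
Let $K$ be a field that is not separably closed.
\begin{enumerate}
\item $K$ admits a non-trivial $\emptyset$-definable henselian valuation if and only if
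it admits a non-trivial definable henselian valuation and is elementarily henselian.
\item Suppose that $Kv_K$ is perfect and $\ch K=\ch Kv_K$. Then $K$ admits a non-trivial
$\emptyset$-definable henselian valuation if and only if it is elementarily henselian.
\end{enumerate}
\end{Thm}
\begin{proof}
The implications from left to right are clear. For the converses, suppose that $K$ is
elementarily henselian and has no non-trivial $\emptyset$-definable henselian
valuation. Then $(*)$ holds, and Lemma \ref{omit} gives a non-empty
$\emptyset$-definable set $X\subseteq\fm_{v_K}\setminus\{0\}$.

(1) Suppose that $\varphi(x,b)$ defines a non-trivial henselian valuation. Let $\cC$ be
the family of the non-trivial coarsenings of $u$ that are defined by instances of
$\varphi$. Let $\cC'$ consist of those members whose maximal ideal does not contain
$X$. By Lemma \ref{cofinal}, some member of $\cC$ contains the inverse of an element of
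$X$, so $\cC'$ is non-empty. No member of $\cC'$ refines $v_K$, so all of them coarsen
$v_K$. Their intersection is a non-trivial $\emptyset$-definable henselian valuation
ring, contradicting $(*)$.

(2) By (1) and Theorem \ref{param}, $K$ is plain. Then the existence of $X$ contradicts
Proposition \ref{necessary}.
\end{proof}

In several cases plainness alone decides the matter.

\begin{Cor}\label{explicit}
Let $K$ be henselian and not separably closed. Assume that $v_K$ has mixed
characteristic, or that $K$ has a henselian valuation of rank $1$, or that
\textup{(P2)} holds. If $K$ is not plain, then it admits a non-trivial
$\emptyset$-definable henselian valuation. If $Kv_K$ is perfect, the converse holds as
well.
\end{Cor}
\begin{proof}
The converse is Theorem \ref{param}(2). Suppose that $K$ is not plain and has no such
valuation, so that $(*)$ holds. By Proposition \ref{dichotomy}, (P2) fails and $K$ has
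a non-trivial definable henselian valuation. By Lemma \ref{cofinal}, no henselian
valuation on $K$ has rank $1$. So $v_K$ has mixed characteristic $(0,p)$.
Lemma \ref{omit}, applied to the set $\{p\}$, shows that $K$ is elementarily henselian.
This contradicts Theorem \ref{noparam}(1).
\end{proof}

\subsection{Conditions on the residue field}
A field that is not elementarily henselian is elementarily equivalent to some
non-henselian field. We now show that, in the tame case, one can take this field to be
$Kv_K$. We need a standard property of ordered abelian groups.

\begin{Lem}\label{oag}
Let $\Delta$ be a convex subgroup of an ordered abelian group $G$, and let
$S\subseteq G$ be definable in $G$ with parameters from $\Delta$. Then the image of $S$
in $G/\Delta$ is $\emptyset$-definable in the ordered group $G/\Delta$.
\end{Lem}
\begin{proof}
We may assume that $(G,\Delta)$ is $\aleph_1$-saturated. Then $\Delta$ is
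pure-injective. It is also pure in $G$, so $G$ is the lexicographic product
$(G/\Delta)\times\Delta$. Hence $S$ is definable, with parameters from $\Delta$, in the
disjoint union of the structures $G/\Delta$ and $\Delta$. It is therefore a finite
union of non-empty products $A\times B$ with $A$ being $\emptyset$-definable in
$G/\Delta$. The image of $S$ is the union of these sets $A$.
\end{proof}

\begin{Thm}\label{residue}
Let $K$ be a field that is not separably closed. Assume that $\ch Kv_K=0$ or, more
generally, that $v_K$ is tame of equal characteristic. Then $K$ admits a non-trivial
$\emptyset$-definable henselian valuation if and only if $K\not\equiv Kv_K$.
\end{Thm}
\begin{proof}
Write $v=v_K$ and $k=Kv$. If $K\equiv k$, then $k$ is not separably closed and hence
not henselian. So $K$ has no non-trivial $\emptyset$-definable henselian valuation.

Conversely, suppose that $K$ has no such valuation. If $v$ is trivial or $K$ is real
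closed, then $K\equiv k$. So we may assume $(*)$, with $v$ non-trivial.
By Theorem \ref{noparam}(2), $K$ is not elementarily henselian.
Let $\bar u_n$ be the valuation induced by $u_n$ on $k$. Put $G_n=u_nK$ and
$H_n=\bar u_nk$. Then $H_n$ is a non-trivial convex subgroup of $G_n$, with quotient
$vK$.

\emph{Claim:} $H_n$ is an elementary substructure of $G_n$.

\emph{Proof of Claim:} Otherwise the Tarski--Vaught test gives a non-empty set
$S\subseteq G_n\setminus H_n$ that is definable in $G_n$ with parameters from $H_n$.
Since $\cO_v=\bigcup_m\cO_{u_m}$, the group $H_n$ is the union of the kernels of the
maps $G_n\to G_m$ for $m\geq n$. Choose $m$ such that the kernel contains the
parameters. By Lemma \ref{oag}, the image $Z$ of $S$ in $G_m$ is
$\emptyset$-definable. It is non-empty and disjoint from $H_m$. As $u_m$ is
$\emptyset$-definable in $K$, the set
\[
\{x\in\fm_{u_m}\setminus\{0\}\mid u_m(x)\in Z\cup(-Z)\}
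\]
is a non-empty $\emptyset$-definable subset of $\fm_v\setminus\{0\}$. This contradicts
Lemma \ref{omit} and proves the claim.

Let $\cU$ be a non-principal ultrafilter on the positive integers, and put
\[
(K^\cU,w)=\prod_n(K,u_n)/\cU,\qquad (k^\cU,\bar w)=\prod_n(k,\bar u_n)/\cU .
\]
Both valuations are non-trivial and henselian, and both have the residue field
$\prod_nKu_n/\cU$. By the claim, their value groups are elementarily equivalent.

If $\ch k=0$, every prime number is a unit for almost all $u_n$, so the common residue
field has characteristic $0$. If $\ch k=p>0$, then $K$ and $k$ are perfect. So the
residue field is perfect and both value groups are $p$-divisible. Since $v$ is
non-trivial and defectless, $w$ is separably defectless by
Proposition \ref{allornothing}. The valuation $\bar w$ is induced by $w$ on the residue
field of its coarsening $v^\cU$, so it is defectless by Lemma \ref{compose}.
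In either case Fact \ref{AKE} applies and gives $K^\cU\equiv k^\cU$.
\end{proof}

\subsection{Henselian fields with small absolute Galois groups}
Recall that $G_K$ is \emph{small} if $K$ has only finitely many separable extensions of
each degree. In residue characteristic $0$, such fields were classified in
\cite[\S5]{JK17}. We can now treat all characteristics, with no perfectness assumption.

\begin{Cor}\label{small}
Let $K$ be henselian and not separably closed, with $G_K$ small. The following are
equivalent:
\begin{enumerate}
\item $K$ admits a non-trivial $\emptyset$-definable henselian valuation,
\item $K$ admits a non-trivial definable henselian valuation,
\item $K$ is not plain.
\end{enumerate}
\end{Cor}
\begin{proof}
Clearly (1) implies (2). To see that (2) implies (3), let $K$ be plain. By
Theorem \ref{param}, it suffices to show that $k=Kv_K$ is perfect. Suppose that $k$ is
imperfect of characteristic $p$, and choose $k'\equiv k$ with a non-trivial henselian
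valuation $w$. As $w$ is not tame, (P3) shows that the residue of some $a\in\cO_w$ is
not a $p$th power. Take $t\in k'$ with $w(t)<0$. Comparing leading terms shows that no
non-trivial $\F_p$-linear combination of the elements $at^{pj}$, $j\geq1$, has the form
$z^p-z$. So $k'$, and with it $k$, has infinitely many Galois extensions of degree $p$.
This is impossible because $G_k$ is a quotient of $G_K$.

Finally, suppose that (1) fails. We show that $K$ is plain, and for this we may assume
$(*)$. Let $(L,v')$ be an $\aleph_1$-saturated elementary extension of $(K,v_K)$.
Then $G_L$ is small. So there is a countable subfield $L_0\subseteq L$ such that every
finite separable extension of $L$ is generated by an element whose minimal polynomial
lies in $L_0[X]$. By saturation, $v'$ has a non-trivial coarsening $w$ that is trivial
on $L_0$. These minimal polynomials have separable reduction, so $L^{sep}/L$ is
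unramified for $w$. Hence $w$ is separably defectless and $wL=wL^{sep}$ is divisible.
By Proposition \ref{dichotomy}, $K$ is plain.
\end{proof}

\subsection{Imperfect fields}
We first note that the word `separably' in (P2) cannot be omitted.

\begin{Ex}
By \cite[\S4]{AJ18} there is a non-henselian field $k$ of characteristic $p$, not
separably closed, such that some $k'\equiv k$ has a non-trivial tame valuation with
divisible value group. Proposition \ref{allornothing}, applied to $k$, gives
\textup{(P3)}. Let $K$ be the relative separable closure of $k(t)$ in $k((\Q))$.
Its perfect hull is relatively algebraically closed in $k((\Q))$ and hence tame, so $K$
is separably tame \cite[\S3]{Kuh16}. Thus $K$ is plain and has no non-trivial definable
henselian valuation. But $K$ is imperfect, so $v_K$ is not defectless.
\end{Ex}

Next we show that Theorem \ref{param}(2) fails for imperfect residue fields. The
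construction of the residue field is modelled on those in \cite{PZ78}, \cite{FJ15} and
\cite{AJ18}. The use of an additive polynomial whose image admits no best
approximations goes back to Kuhlmann \cite{Kuh01}.

\begin{Thm}\label{counter}
For every prime $p$ there is a plain field $K$ of characteristic $p$ such that $v_K$ is
defectless and $\emptyset$-definable.
\end{Thm}
\begin{proof}
\emph{Step 1: the coefficients.}
Let $a,c_0,d_0,d_1,\dots$ be algebraically independent over $\F_p$, and define
$c_1,c_2,\dots$ by
\[
c_n=c_{n+1}^p+ad_n^p .
\]
The fields $\F_p(a,d_0,\dots,d_{n-1},c_n)$ form an increasing chain. Each has
transcendence degree $n+2$, so it is a rational function field in the given generators.
Hence $a$ is not a $p$th power in their union $C$. Since $d_n$ is algebraic over
$\F_p(a,c_n,c_{n+1})$, the $c_n$ are algebraically independent.

\emph{Step 2: the residue field.}
Order $\Gamma=\bigoplus_{j\geq1}\Q$ so that its proper convex subgroups are
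$\Delta_n=\bigoplus_{j\leq n}\Q$, $n\geq0$. Let $F=C((\Gamma))(s)$, and let $v_0$ be the
Gauss extension to $F$ of the power series valuation. Let $v_n$ be the coarsening
belonging to $\Delta_n$, so that $Fv_n=C((\Delta_n))(s)$. Power series fields are
maximal, hence defectless. So the henselization $F^h$ of $(F,v_0)$ is defectless by the
Generalized Stability Theorem \cite[Theorem 1.1]{Kuh10a}.

Fix primes $p<\ell_0<\ell_1<\cdots$. Starting from $F$, build a transfinite tower in
$F^h$ as follows. At each step, adjoin a zero that Hensel's Lemma for some $v_m$
provides for a polynomial of degree less than $\ell_m$. The process ends with a field
$k$ on which every $v_m$ is $(\ell_m-1)$-henselian. Taking an ultraproduct shows that
$k$ is $t$-henselian. Since $kv_0=C(s)$, the field $k$ is not separably closed and
$a\notin k^p$.

No $v_n$ is henselian on $k$. Indeed, let $\tau\in C((\Gamma))$ be a monomial with
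positive exponent in $\Delta_{n+1}\setminus\Delta_n$, and put
$g=X^{\ell_n}-(1+\tau s)$. Modulo $v_n$, this polynomial has the simple zero $1$.
Its reduction modulo $v_{n+1}$ is irreducible over $Fv_{n+1}$ by Eisenstein's criterion.
A step of the tower with $m>n$ does not change the residue field of $v_m$, and hence
does not change that of $v_{n+1}$. A step with $m\leq n$ has degree less than the prime
$\ell_n$. So the reduction remains irreducible over $kv_{n+1}$, and $g$ has no zero
in $k$.

The polynomial $X^2-s$ has no zero in $kv_0$, and $v_0$ is not henselian on $k$.
By Lemma \ref{compare}, every henselian valuation on an ultrapower $k^\cU$ is therefore
a coarsening of $v_0^\cU$. The same applies to $k$ itself, so $k$ is not henselian.
Next, $(k,v_0)$ has the henselization $F^h$. So it is defectless, in the sense that the
fundamental equality holds for all finite extensions. This property of valued fields is
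elementary and passes to coarsenings \cite[\S2]{AJ24}. Hence all henselian valuations
on $k^\cU$ are defectless with divisible value group. By the Keisler--Shelah Theorem,
$k$ satisfies (P3).

\emph{Step 3: the field $K$.}
Give $k(t^\Q)$ the $t$-adic valuation, and let $(K,v)$ be a maximal immediate separable
algebraic extension of it. Every finite purely inseparable extension of $K$ lies in
$Kk'$ for some finite purely inseparable extension $k'/k$. The residue field of $Kk'$
contains $k'$, so $Kk'/K$ is defectless. A valued field of characteristic $p$ with no
proper immediate separable algebraic extension and no inseparable defect is henselian
and defectless \cite[Theorem 1.2]{Kuh10b}. This applies to $(K,v)$. As $k$ is neither
henselian nor separably closed, $v=v_K$. Thus $K$ is plain.

\emph{Step 4: the definition.}
Put $f(x,y)=x^p-x+ay^p$ and $b=c_0t^{-1}$. Consider the definable set
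$X=\{b-f(x,y)\mid x,y\in K\}$. For $N\geq0$, let
\[
x_N=\sum_{n=1}^Nc_nt^{-1/p^n},\qquad y_N=\sum_{n=1}^Nd_{n-1}t^{-1/p^n}.
\]
Then $b-f(x_N,y_N)=c_Nt^{-1/p^N}$, so $v(X)$ contains $-1/p^N$ for all $N$.
We show that all elements of $X$ have negative value.

Suppose that $v(b-f(x,y))\geq0$. Since $f$ is additive,
$v(f(x-x_N,y-y_N))=-1/p^N$. Let $\mu=\min\{v(x-x_N),v(y-y_N)\}$. Then $\mu<0$, and
$a\notin k^p$ implies that $v(f(x-x_N,y-y_N))=p\mu$. Hence
\[
v(x-x_N)\geq-1/p^{N+1}\quad\text{for all }N.
\]
The element $x$ is algebraic over $k_0(t^\Q)$ for some finitely generated subfield
$k_0$ of $k$. Choose $N\geq1$ such that $c_N$ is transcendental over
$k_1=k_0(c_1,\dots,c_{N-1})$. Then $t^{1/p^N}(x-x_{N-1})$ is algebraic over
$k_1(t^\Q)$ and has residue $c_N$. This is impossible, since the residue field of
$k_1(t^\Q)$ is $k_1$.

So $v(X)$ is bounded above and has no maximum. If $K$ satisfied $(*)$, then
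$\cO(I_X)$ would be a non-trivial definable coarsening of $v$ by
Lemma \ref{invariance}. Lemma \ref{cofinal} would then give a non-trivial proper
coarsening of $v$, although $vK=\Q$. Hence $K$ has a non-trivial $\emptyset$-definable
henselian valuation. The only non-trivial henselian valuation on $K$ is $v$.
\end{proof}

Our proofs of non-definability rest on the model theory of separably tame fields, and
they do not reach the following cases.

\begin{Qs}
Is there a plain field $K$ with $Kv_K$ imperfect that has no non-trivial definable
henselian valuation? Does Theorem \ref{noparam}(2) hold for plain fields of
characteristic $p$ with $Kv_K$ imperfect? Does Theorem \ref{residue} hold for all
perfect fields of characteristic $p$?
\end{Qs}

\end{document}
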